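\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Complete proper minimal disks in convex bodies of $\R^3$:\\
A short proof of the limit set theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mart\'{\i}n and Morales proved that every Jordan curve on the boundary of a
regular, strictly convex, bounded domain $C\subset\R^3$ can be approximated,
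in the Hausdorff distance, by limit sets of complete minimal disks properly
immersed in $C$. We give a short, self-contained proof. Completeness,
properness and the position of the limit set all come from one explicit
deformation, which adds a polynomial to the spinor of a minimal disk.
\vskip .3cm
\noindent{\em 2020 Mathematics Subject Classification. Primary 53A10;
Secondary 53C42.}
\end{abstract}

\section{Introduction and background}\label{sec:intro}

In 1996 Nadirashvili \cite{nadi} answered a question of Calabi by producing a
complete minimal disk inside a ball of $\R^3$. His construction left open how
such a surface can approach the boundary of a domain that contains it.
Mart\'{\i}n and Morales showed first that every convex domain contains a
complete {\em properly} immersed minimal disk \cite{mm1}, and then that its
asymptotic behavior can be approximately prescribed when the domain is
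strictly convex \cite{mm2}.

To state their result, let $\D$ be the open unit disk, and define the
{\em limit set} of a proper immersion $\psi:\D\to C$ by
$\psi(\partial\D)=\overline{\psi(\D)}\setminus\psi(\D)$. We call a convex domain
{\em regular and strictly convex} if its boundary is at least of class
$\mathcal C^2$ and has positive principal curvatures with respect to the inner
normal. The Hausdorff distance is denoted by $\delta^H$.

\begin{theoremA}[\cite{mm2}]
Let $C\subset\R^3$ be a bounded, regular and strictly convex domain. Given a
Jordan curve $\Gamma\subset\partial C$ and $\varepsilon>0$, there is a complete
proper minimal immersion $\psi:\D\to C$ with
$\delta^H(\psi(\partial\D),\Gamma)<\varepsilon$.
\end{theoremA}

Our purpose is to give an elementary proof of this theorem. At no extra cost,
the argument yields the following stronger form.

\begin{theoremB}
Theorem A holds with any nonempty connected compact set $K\subset\partial C$ in
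place of $\Gamma$. Moreover, $\psi$ can be chosen conformal and with a
continuous extension to $\cD$.
\end{theoremB}

The proof in \cite{mm2} applies Runge's theorem and L\'opez--Ros deformations on
labyrinths. It cuts the domain at every step, nests one infinite recursion in
another, and imports a properness lemma from \cite{mm1}. A second route, which
also gives continuity on $\cD$, is due to Alarc\'on, Drinovec Drnov\v sek,
Forstneri\v c and L\'opez; see \cite[Theorem 1.2]{adfl1} and
\cite[Theorem 1.9]{adfl2}. Their results cover all bordered Riemann surfaces and
rest on approximate solutions of Riemann--Hilbert problems along boundary arcs.
Even for the disk, their completeness argument needs a further deformation at
the points between these arcs, based on a Mergelyan theorem for minimal
surfaces and on the exposing of boundary points. Recently, M\o ller
\cite[Section 6]{moller} gave a direct proof of Nadirashvili's theorem. He uses
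a spinor perturbation whose direction varies along the whole circle, and
observes that it lengthens every curve crossing a thin annulus. That theorem
does not assert properness or locate the limit set.

We reduce all of Theorem B to a single perturbation of this kind
(Lemma \ref{lem:def}). Up to arbitrarily small errors, it moves each boundary
point by a prescribed distance $r$, perpendicularly to a prescribed vector $V$,
and it adds at least $\min r$ to
\[
\ell(X)=\int_0^1\min_{|z|=\tau}\lambda_X(z)\,d\tau ,
\]
where $\lambda_X|dz|$ is the length element of the disk $X$. The number
$\ell(X)$ bounds the intrinsic radius from below, and the estimate that controls
the displacement also controls $\ell$. So no curves have to be followed during
the construction. One choice of $(V,r)$ gives completeness and another gives
properness. The parameter disk never changes, its boundary is never subdivided,
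and the only approximation theorems used are those of Weierstrass. The first
disk is written down directly, so Plateau's problem is not needed either.

The simplification lies in this reduction; the underlying ideas have the
following sources. Adding $\sqrt{2N+1}\,z^N$ times a fixed term to the spinor is
due to Alarc\'on and Forstneri\v c \cite{af}, and variable directions appear in
\cite[Lemma 3.1]{adfl1}. The direct gain of length is in \cite{moller}, which is
the closest antecedent of Lemma \ref{lem:def}. The use of Pythagoras' theorem in
Lemma \ref{lem:complete} is Nadirashvili's, and its application to uniform
approximation comes from \cite{mn} and \cite[Section 4]{adfl1}. Pushing a
boundary along disks tangent to level sets is a standard way of making
holomorphic disks proper \cite{fg}. It was used for minimal surfaces in
\cite{adfl2}, where the square root estimate of our Theorem \ref{th:approx} can
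be found. Thin strips along a curve, as in Lemma \ref{lem:first}, are also a
familiar device; see for instance \cite{f}. No result of these papers is used in
the proofs below.

The rest of this section fixes notation. Section \ref{sec:lemmas} contains the
deformation, its two consequences and the first disk. In Section \ref{sec:main}
we pass to the limit and prove Theorems A and B.

\subsection{Background on minimal disks}

We write $\T=\{|z|=1\}$ and $\cD_R=\{|z|\le R\}$. The scalar product
$\langle\cdot,\cdot\rangle$ of $\R^3$ is extended complex bilinearly to $\C^3$,
while $\|\cdot\|$ is always the Euclidean norm. By a {\em minimal disk} we mean a
conformal minimal immersion into $\R^3$ of a neighborhood of $\cD$.

We use the classical spinor form of the Weierstrass representation. The map
\[
q(u,v)=\big(u^2-v^2,\ {\rm i}(u^2+v^2),\ 2uv\big)
\]
is a double covering of the punctured cone
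$\{\phi\in\C^3\setminus\{0\}:\langle\phi,\phi\rangle=0\}$ by
$\C^2\setminus\{0\}$. For $s,p\in\C^2$ and $\zeta\in\T$, direct computation gives
\begin{gather}
\|q(s)\|=\sqrt2\,\|s\|^2,\qquad \|\re(\zeta q(s))\|=\|s\|^2,\label{eq:norm}\\
\|q(s+p)-q(s)-q(p)\|\le2\sqrt2\,\|s\|\,\|p\|.\label{eq:cross}
\end{gather}
Lifting $2\,\partial X/\partial z$ through $q$, we see that the minimal disks are
exactly the maps
\begin{equation}\label{eq:rep}
X(z)=X(0)+\re\int_0^z q(s(\zeta))\,d\zeta ,
\end{equation}
where the {\em spinor} $s$ is a holomorphic map from a neighborhood of $\cD$ to
$\C^2\setminus\{0\}$. The length element of $X$ is $\lambda_X|dz|$, with
$\lambda_X=\|s\|^2$. Zeros of a spinor are easy to remove:

\begin{remark}\label{rem:zeros}
The image of a holomorphic map from a plane domain to $\C^2$ has measure zero.
Hence the map becomes nowhere zero after we subtract a suitable, arbitrarily
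small, constant.
\end{remark}

For $0<R\le1$ we put
\[
\ell(X,R)=\int_0^R\min_{|z|=\tau}\lambda_X(z)\,d\tau,\qquad \ell(X)=\ell(X,1).
\]
Since $|dz|\ge\big|d|z|\big|$, every path from $0$ to the circle $|z|=R$ has
length at least $\ell(X,R)$ in the metric induced by $X$.

\subsection{Background on convex bodies}

From now on $C$ is as in Theorem A and, after a translation, $0\in C$. Let
$f(x)=\inf\{t>0:x\in tC\}^2$ be the square of its gauge, and define the
{\em depth} $\rho=1-f$. Thus $C=\{\rho>0\}$ and $\partial C=\{\rho=0\}$. Strict
convexity enters only through the existence of constants $0<a\le b$, with
$b\ge1$, such that
\begin{equation}\label{eq:taylor}
a\|w\|^2\le\rho(x)+\langle\nabla\rho(x),w\rangle-\rho(x+w)\le b\|w\|^2,
\qquad\forall x,w\in\R^3 .
\end{equation}

To check this, note that $f$ is positively homogeneous of degree $2$ and of class
$\mathcal C^2$ off the origin, so it is $\mathcal C^1$ on $\R^3$. Let $H$ be its
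Hessian at $x\in\partial C$, and let $w\ne0$ be tangent to $\partial C$ at $x$.
Euler's identity $H(x,\cdot)=\langle\nabla f(x),\cdot\rangle$ gives $H(x,x)=2$
and $H(x,w)=0$. Also $H(w,w)=\|\nabla f(x)\|\,{\rm II}(w,w)>0$, where ${\rm II}$
is the second fundamental form. So $H$ is positive definite. By homogeneity and
compactness, the eigenvalues of the Hessian on $\R^3\setminus\{0\}$ lie in an
interval $[2a,2b]$ with $a>0$ and $b\ge 1$. Taylor's formula gives
\eqref{eq:taylor} when the segment $[x,x+w]$ misses the origin, and continuity
gives the remaining cases. We fix $a$ and $b$, and set
\[
\theta=1-\frac a{2b}\in(0,1).
\]

Finally, recall that two nonempty compact sets satisfy $\delta^H(A,B)<\nu$ if
and only if each lies in the open $\nu$-neighborhood of the other. In particular,
$\delta^H(X(\T),Y(\T))\le\max_\T\|X-Y\|$ for continuous maps $X$ and $Y$.

\section{Preliminary Lemmas}\label{sec:lemmas}

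We first state the four lemmas and then prove them in order. All the deformations
in the paper are supplied by the first one.

\begin{lemma}[Deformation Lemma]\label{lem:def}
Let $X$ be a minimal disk, let $V:\T\to\R^3$ and $r:\T\to(0,\infty)$ be
continuous, and let $R\in(0,1)$ and $\eta>0$. Then there is a minimal disk $Y$
such that:
\begin{enumerate}[\rm ({a.}1)]
\item $\lambda_Y>\lambda_X-\eta$ on $\cD_R$;
\item $\big|\,\|Y-X\|-r\,\big|<\eta$ and $|\langle Y-X,V\rangle|<\eta$ on $\T$;
\item $\ell(Y)>\ell(X)+\min_\T r-\eta$.
\end{enumerate}
\end{lemma}

Many short moves, each perpendicular to the sum of the previous ones, make $\ell$
large while hardly moving the disk.

\begin{lemma}[Completeness Lemma]\label{lem:complete}
Let $X$ be a minimal disk, and let $R\in(0,1)$ and $\eta,\Lambda>0$. Then there
is a minimal disk $Y$ such that:
\begin{enumerate}[\rm ({b.}1)]
\item $\lambda_Y>\lambda_X-\eta$ on $\cD_R$;
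\item $\|Y-X\|<\eta$ on $\T$;
\item $\ell(Y)>\Lambda$.
\end{enumerate}
\end{lemma}

A single move, tangent to the level sets of $\rho$, reduces the depth of the
boundary by the factor $\theta$.

\begin{lemma}[Properness Lemma]\label{lem:proper}
Let $X$ be a minimal disk with $0<\rho(X)<\mu$ on $\T$, and let $R\in(0,1)$ and
$\eta>0$. Then there is a minimal disk $Y$ such that:
\begin{enumerate}[\rm ({c.}1)]
\item $\lambda_Y>\lambda_X-\eta$ on $\cD_R$;
\item $\|Y-X\|<\sqrt\mu$ on $\T$;
\item $0<\rho(Y)<\theta\mu$ on $\T$.
\end{enumerate}
\end{lemma}

The last lemma provides the starting point of the recursion.

\begin{lemma}\label{lem:first}
For every nonempty connected compact set $K\subset\R^3$ and every $\nu>0$, there
is a minimal disk $X$ with $\delta^H(X(\T),K)<\nu$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:def}}

We begin by encoding $V$ and $r$ in a polynomial.

\begin{claim}\label{cl:poly}
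There is a polynomial map $P:\C\to\C^2$ such that
$\big|\,\|P\|^2-r\,\big|<\eta$ and $|\langle q(P),V\rangle|<\eta$ on $\T$.
\end{claim}

\begin{proof}
Choose a continuous map $U=(U_1,U_2,U_3):\T\to\R^3$ such that
$\sqrt2\,r\|U-V\|<\eta$ and $W=U_1+{\rm i}U_2$ has no zeros. A small generic
translate of a smooth approximation of $V$ will do, because a smooth plane curve
has zero area. The expression
\[
\langle q(u,v),U\rangle=Wu^2+2U_3uv-\overline Wv^2
\]
vanishes at the nonzero vector $(u,v)=(\|U\|-U_3,\,W)$. Rescaling this vector, we
get a continuous map $\sigma:\T\to\C^2$ with $\|\sigma\|^2=r$ and
$\langle q(\sigma),U\rangle=0$. By \eqref{eq:norm},
$|\langle q(\sigma),V\rangle|<\eta$. So $\sigma$ satisfies both inequalities of
the claim. By Weierstrass' theorem, so does some trigonometric polynomial
$z^{-k}P(z)$. The factor $z^{-k}$ has modulus one on $\T$ and affects neither
inequality.
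\end{proof}

Let $s$ be the spinor of $X$. For a positive integer $N$, define
\[
p_N(z)=\sqrt{2N+1}\,z^NP(z),\qquad
Y_N(z)=X(0)+\re\int_0^zq(s+p_N)\,d\zeta ,
\]
and write $\lambda_{Y_N}=\|s+p_N\|^2$. We need two observations. First, with
$A=\max_{\cD}\|s\|\,\|P\|$, we have
\begin{equation}\label{eq:small}
\|s\|\,\|p_N\|\le A\sqrt{2N+1}\,\tau^N\quad\text{on }|z|=\tau\le1,
\end{equation}
and the integral of the right-hand side over $0\le\tau\le1$ is
$A\sqrt{2N+1}/(N+1)$, which tends to $0$. Second, the probability measures
$dm_N=(2N+1)\tau^{2N}d\tau$ on $[0,1]$ concentrate at $\tau=1$ as $N\to\infty$.

Integrate along the radius ending at $z\in\T$. By \eqref{eq:cross} and the two
observations,
\begin{align*}
Y_N(z)-X(z)&=\re\Big(z^{2N+1}\int_0^1q(P(\tau z))\,dm_N(\tau)\Big)+o(1)\\
&=\re\big(z^{2N+1}q(P(z))\big)+o(1),
\end{align*}
uniformly in $z\in\T$. The main term has norm $\|P(z)\|^2$ by \eqref{eq:norm},
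and its scalar product with $V(z)$ has modulus at most
$|\langle q(P(z)),V(z)\rangle|$. By Claim \ref{cl:poly}, $Y_N$ satisfies (a.2)
for all large $N$.

For the metric we use
\[
\lambda_{Y_N}\ge\lambda_X+\|p_N\|^2-2\|s\|\,\|p_N\|.
\]
By \eqref{eq:small}, the last term tends to $0$ uniformly on $\cD_R$, which gives
(a.1) for large $N$. Taking minima over $|z|=\tau$ and integrating in $\tau$, we
get from the same two observations
\[
\ell(Y_N)\ge\ell(X)+\int_0^1\min_{|z|=\tau}\|P\|^2\,dm_N(\tau)+o(1)
=\ell(X)+\min_\T\|P\|^2+o(1).
\]
Since $\min_\T\|P\|^2>\min_\T r-\eta$, (a.3) also holds for large $N$.

Fix such an $N$. The inequalities (a.1)--(a.3) are strict, so they persist when a
small constant is subtracted from $s+p_N$. By Remark \ref{rem:zeros}, the constant
can be chosen so that the new spinor has no zeros. Formula \eqref{eq:rep} then
defines the required disk $Y$. \qed

\subsection{Proof of Lemma \ref{lem:complete}}

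Take an integer $m>8\Lambda^2/\eta^2$ and put $r=2\Lambda/m$. Choose
$0<\xi<\min\{\eta/m,\,r/2\}$ so small that $2\xi+(r+\xi)^2<2r^2$. Let $Y_0=X$.
For $j=0,\dots,m-1$, obtain $Y_{j+1}$ by applying Lemma \ref{lem:def} to $Y_j$,
with $V=Y_j-X$, the constant function $r$, the radius $R$ and the tolerance
$\xi$. By (a.2), on $\T$ we have
\begin{align*}
\|Y_{j+1}-X\|^2&=\|V\|^2+2\langle Y_{j+1}-Y_j,V\rangle+\|Y_{j+1}-Y_j\|^2\\
&<\|Y_j-X\|^2+2r^2 ,
\end{align*}
while (a.3) gives $\ell(Y_{j+1})>\ell(Y_j)+r/2$. Therefore $Y=Y_m$ satisfies
\[
\|Y-X\|^2<2mr^2=\frac{8\Lambda^2}{m}<\eta^2\ \text{ on }\T,
\qquad \ell(Y)>\frac{mr}2=\Lambda .
\]
Finally, (a.1) gives $\lambda_Y>\lambda_X-m\xi>\lambda_X-\eta$ on $\cD_R$. \qed

\subsection{Proof of Lemma \ref{lem:proper}}

Apply Lemma \ref{lem:def} to $X$ with
\[
V=\nabla\rho(X),\qquad r=\sqrt{\frac{\rho(X)}{2b}},
\]
the radius $R$ and a tolerance $0<\xi<\min\{\eta,\min_\T r\}$. Then (c.1) holds.
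On $\T$, (a.2) and \eqref{eq:taylor} give $\|Y-X\|<r+\xi$ and
\[
\rho(X)-\xi-b(r+\xi)^2\le\rho(Y)\le\rho(X)+\xi-a(r-\xi)^2 .
\]
As $\xi\to0$, the left-hand side tends uniformly to $\rho(X)/2>0$, and the
right-hand side to $\theta\rho(X)<\theta\mu$. Also $r<\sqrt\mu$, because $b\ge1$.
Since $\T$ is compact, (c.2) and (c.3) hold for small $\xi$. \qed

\subsection{Proof of Lemma \ref{lem:first}}

The open $\nu/2$-neighborhood of $K$ is connected. It therefore contains a
polygonal path $\gamma:[0,1]\to\R^3$ through all the points of a finite
$\nu/2$-net of $K$, and $\delta^H(\gamma([0,1]),K)<\nu$.

Every vector of $\R^3$ is the real part of a vector $\phi$ with
$\langle\phi,\phi\rangle=0$. Hence $\gamma'=\re q(\sigma)$, except at finitely
many points, for some step function $\sigma:[0,1]\to\C^2$. Approximate $\sigma$ in
$L^2([0,1])$ by a polynomial map $s$. By Remark \ref{rem:zeros}, we may assume that
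$s$ has no zeros in $\C$. As $q$ is quadratic, $q(s)$ approximates $q(\sigma)$ in
$L^1([0,1])$. So the conformal minimal immersion
\[
Z:\C\to\R^3,\qquad Z(z)=\gamma(0)+\re\int_0^zq(s)\,d\zeta ,
\]
approximates $\gamma$ uniformly on $[0,1]$, and we can fix $s$ so that
$\delta^H(Z([0,1]),K)<\nu$.

It remains to squeeze the disk onto the segment. For $0<t<1$, the function
\[
h_t(z)=\frac{\log(1+t-z)}{\log t}
\]
(principal branch) is holomorphic near $\cD$, and its derivative has no zeros. On
$\T$ we have $t\le|1+t-z|\le3$ and $|\arg(1+t-z)|<\pi/2$, so that
\[
-\frac{\log3}{|\log t|}\le\re h_t\le1,\qquad|\im h_t|\le\frac{\pi}{2|\log t|}.
\]
Moreover, $\re h_t$ takes every value of $[0,1]$ on $\T$, because $h_t(1)=1$ and
$h_t(-1)<0$. Thus $\delta^H(h_t(\T),[0,1])\to0$ as $t\to0$, and $X=Z\circ h_t$ is
the required disk for small $t$. \qed

\section{Proof of the main Theorems}\label{sec:main}

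Alternating Lemmas \ref{lem:proper} and \ref{lem:complete}, we now show that a
minimal disk whose boundary is near $\partial C$ is uniformly close to a complete
proper one.

\begin{theorem}\label{th:approx}
Let $X$ be a minimal disk with $0<\rho(X)<\mu$ on $\T$. Then there is a continuous
map $\psi:\cD\to\overline C$ such that $\psi|_\D$ is a complete proper conformal
minimal immersion into $C$, its limit set is $\psi(\T)$, and
\begin{equation}\label{eq:close}
\|\psi-X\|\le\frac{\sqrt\mu}{1-\sqrt\theta}\quad\text{on }\cD .
\end{equation}
\end{theorem}

\begin{proof}
Put $X_0=X$ and $R_0=1/2$. We construct minimal disks $X_n$ and radii $R_n<1$,
for $n\ge1$, with the following properties:
\begin{enumerate}[\rm (I$_{n}$)]
\item $0<\rho(X_n)<\theta^n\mu$ on $\T$;
\item $\|X_n-X_{n-1}\|<\sqrt{\theta^{n-1}\mu}$ on $\T$;
\item $R_n>\max\{R_{n-1},1-1/n\}$ and $\ell(X_n,R_n)>n$;
\item $\lambda_{X_n}>\frac12\lambda_{X_k}$ on $\cD_{R_k}$, for $1\le k\le n$.
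\end{enumerate}
Note that (I$_0$) is the hypothesis and (IV$_0$) is empty. Suppose the terms up to
$n-1$ have been chosen. By (IV$_{n-1}$) and compactness, there is $\eta>0$ with
\begin{equation}\label{eq:room}
\lambda_{X_{n-1}}-2\eta>\tfrac12\lambda_{X_k}\quad\text{on }\cD_{R_k},
\qquad1\le k\le n-1 .
\end{equation}
Apply Lemma \ref{lem:proper} to $X_{n-1}$, with depth bound $\theta^{n-1}\mu$,
radius $R_{n-1}$ and tolerance $\eta$. The resulting disk $Y$ satisfies the strict
inequalities required of $X_n$ in (I$_n$) and (II$_n$). For some
$\eta'\in(0,\eta)$, so does every map within $\eta'$ of $Y$ on $\T$. Let $X_n$ be
given by Lemma \ref{lem:complete} applied to $Y$, with radius $R_{n-1}$, tolerance
$\eta'$ and $\Lambda=n$. Then (I$_n$) and (II$_n$) hold. Since $\ell(X_n)>n$, any
$R_n$ close enough to $1$ satisfies (III$_n$). Property (IV$_n$) follows from
(b.1), (c.1) and \eqref{eq:room} for $k<n$, and from $\lambda_{X_n}>0$ for $k=n$.
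The recursion is complete.

By the maximum principle, (II$_n$) holds on all of $\cD$. So $X_n$ converges
uniformly on $\cD$ to a continuous map $\psi$, harmonic in $\D$. Summing the
geometric series gives \eqref{eq:close}.

\begin{claim}
$\psi|_\D$ is a complete conformal minimal immersion.
\end{claim}

\noindent The derivatives of the harmonic maps $X_n$ converge locally uniformly in
$\D$. Hence $\psi$ is conformal, with $\lambda_\psi=\lim\lambda_{X_n}$. By
(IV$_n$), we have $\lambda_\psi\ge\frac12\lambda_{X_k}>0$ on $\cD_{R_k}$ for every
$k$. These disks exhaust $\D$, so $\psi$ is an immersion, and it is minimal because
it is harmonic. A divergent path starting at $0$ meets every circle $|z|=R_k$. By
(III$_k$), its length is at least $\frac12\ell(X_k,R_k)>k/2$ for every $k$, and is
therefore infinite.

\begin{claim}
$\psi$ maps $\D$ properly into $C$, with limit set $\psi(\T)$.
\end{claim}

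\noindent By (I$_n$), $\rho(\psi)=0$ on $\T$, that is,
$\psi(\T)\subset\partial C$. Fix $z\in\D$. In the first inequality of
\eqref{eq:taylor} take $x=\psi(z)$ and $w=\psi(\zeta)-\psi(z)$, and integrate over
$\zeta\in\T$ against the Poisson measure $\omega_z$. The linear term has integral
zero, so
\[
\rho(\psi(z))\ge a\int_\T\|\psi(\zeta)-\psi(z)\|^2\,d\omega_z(\zeta)>0 ,
\]
the last inequality because $\psi$ is not constant. Thus $\psi(\D)\subset C$. The
preimage of a compact subset of $C$ is closed in $\cD$ and misses $\T$, so it is a
compact subset of $\D$. Finally,
$\overline{\psi(\D)}\setminus\psi(\D)=\psi(\cD)\setminus\psi(\D)=\psi(\T)$.
This proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Let $K\subset\partial C$ be nonempty, connected and compact; for Theorem A, take
$K=\Gamma$. For $0<t<1$, the depth $\rho$ equals $2t-t^2\in(0,2t)$ on the set
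$K_t=(1-t)K$. Fix $t$ so small that
\[
\delta^H(K_t,K)<\frac\varepsilon3\qquad\text{and}\qquad
\frac{\sqrt{2t}}{1-\sqrt\theta}<\frac\varepsilon3 .
\]
Choose $\nu\in(0,\varepsilon/3)$ such that $0<\rho<2t$ on the $\nu$-neighborhood of
$K_t$. Lemma \ref{lem:first} gives a minimal disk $X$ with
$\delta^H(X(\T),K_t)<\nu$. Theorem \ref{th:approx} applies to $X$ with $\mu=2t$.
The resulting map $\psi$ has limit set $\psi(\T)$, and
\[
\delta^H(\psi(\T),K)\le\max_\T\|\psi-X\|+\delta^H(X(\T),K_t)+\delta^H(K_t,K)
<\varepsilon .\qedhere
\]
\end{proof}

\begin{remark}
The examples of \cite{mm2} are built from a solution of Plateau's problem, and
Theorem \ref{th:approx} allows that choice too. A smooth Jordan curve
$\Gamma\subset\partial C$ bounds a Douglas--Rad\'o solution $F:\cD\to\R^3$. This
map is continuous, sends $\T$ homeomorphically onto $\Gamma$, and is a conformal
minimal immersion in $\D$ \cite{oss,gul}. Take $X(z)=(1-t)F(Rz)$ and $\mu=2t$,
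with $t$ small and then $R<1$ close to $1$. The resulting $\psi$ is as close to
$F$ as we wish, uniformly on $\cD$. In particular, its boundary curve approximates
$\Gamma$ as a parametrized curve.
\end{remark}

\end{document}
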